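\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\anti}{\mathsf{s}}
\DeclareMathOperator{\Scr}{\mathsf{Scr}}
\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\0}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bl}{\pmb{\ell}}
\newcommand{\GP}{\mathbf{GP}}
\newcommand{\OGP}{\mathbf{OGP}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
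\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the antipode formula for ordered generalized permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the cancellation-free and multiplicity-free antipode formula of Castillo, Martin and Samper for ordered generalized permutahedra, correcting three details of the statement in their extended abstract. Every coefficient is a signed count of the sets that meet a family of intervals, and one cancellation shows that such a count is the difference of two numbers in $\{0,1\}$. The proof uses no topology and applies to polyhedra of any dimension, bounded or not. The same count proves their conjecture that the antipode is multiplicity-free for every Hopf class of pure ordered complexes.
\end{abstract}
\maketitle

\section{Introduction}

Generalized permutahedra form a Hopf monoid $\GP$, whose antipode was shown by Aguiar and Ardila \cite{AA} to be an alternating sum of faces. Castillo, Martin and Samper \cite{CMS} added a linear order on the coordinates, obtaining the Hopf monoid $\OGP=\bL^*\times\GP$ of \defterm{ordered generalized permutahedra}. Their main theorem \cite[Thm.~5.1]{CMS} expresses the coefficients of its antipode as reduced Euler characteristics of \defterm{Scrope complexes}, and asserts that they all equal $0$ or $\pm1$.

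The proof appears in the full version of their paper \cite[Thm.~7.15]{CMSfull}. As outlined in \cite[\S1.4]{CMSfull}, it follows the topological method of \cite{AA}. Coefficients are interpreted through subcomplexes of the sphere triangulated by the braid arrangement, convexity is used to recognize balls and spheres, and a separate induction determines the possible homotopy types of Scrope complexes.

The goal of this note is to replace that argument with a direct count. For the main result (Theorem~\ref{thm:main}), we record each term of the Takeuchi formula by its set of separators. The sets contributing to a given coefficient are those that meet every member of a family of intervals, which are the nonfaces of the Scrope complex. When such sets are counted from left to right, the running total satisfies a recursion with a single term, $g(j)=g(m(j)-1)$, so it never leaves $\{0,1\}$ (Proposition~\ref{prop:count}). This proves the theorem and also evaluates each coefficient. The only outside facts used are the Takeuchi formula and the standard descriptions of the coproduct and the normal cones of a generalized permutahedron. As a further application, we prove the conjecture \cite[Conj.~6.1]{CMSfull} on Hopf monoids of pure ordered complexes (Theorem~\ref{thm:class}).

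The closest other work is that of Benedetti and Bergeron \cite[Thm.~2.1]{BB}, who proved that the antipode of $\bL\times\bH$ is multiplicity-free for every linearized Hopf monoid $\bH$. They analyze the poset of contributing compositions, encode its obstructions by a non-nested graph, and then apply sign-reversing involutions. The idea of controlling antipode coefficients by interval obstructions is theirs. In fact their theorem implies the bound on the coefficients in $\OGP$ (Remark~\ref{rem:BB}), although it does not describe them by normal preposets. Here the intervals are read directly from the normal cone, they are allowed to be nested, and one pairing does all the cancellation. The bound in Corollary~\ref{cor:count} is not new either: besides \cite{BB,CMS}, it occurs in an equivalent form in Greene's work on M\"obius functions of lattices generated by intervals \cite{Greene}. None of these results is used below.

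\section{Background and notation}\label{sec:background}

We mostly keep the notation of \cite{CMS}. After relabeling, the ground set is $I=[n]$ with $n\ge1$, and the distinguished linear order is $w=12\cdots n$. The set of all linear orders on $I$ is $\bl[I]$.

\subsection{Set compositions and preposets}

A \defterm{preposet} $Q$ on $I$ is a reflexive and transitive relation $\preceq_Q$. If $a\preceq_Qb$, we write $a\equiv_Qb$ when also $b\preceq_Qa$, and $a\prec_Qb$ otherwise. A \defterm{composition} $A=A_1|\cdots|A_\ell$ is an ordered partition of $I$ into $\ell=\ell(A)$ nonempty blocks. We regard it as the preposet in which $a\preceq_Ab$ when the block of $a$ is no later than that of $b$. Put
\[\CCC_Q=\{\text{compositions }A:\ a\preceq_Qb\implies a\preceq_Ab\}.\]

Let $W=1|2|\cdots|n$. The members of $\CCC_W$ are the \defterm{natural} compositions, those obtained from $W$ by erasing bars. \emph{We identify a natural composition $A$ with its set of separators}, the set of $i\in[n-1]$ such that a bar stands between $i$ and $i+1$. In particular, $|A|=\ell(A)-1$ will denote the number of separators.

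Two natural compositions enter the antipode formula. The \defterm{descent composition} of an order $u\in\bl[I]$ is
\[D=\{i\in[n-1]:\ i+1\text{ precedes }i\text{ in }u\},\qquad |D|=\des(u^{-1}w).\]
The \defterm{naturalization} of a preposet $Q$ is
\[N=[n-1]\sm\bigcup_{a\preceq_Qb,\ a>b}[b,a-1].\]
For natural $A$, the relation $a\preceq_Ab$ is automatic when $a\le b$, and it means $A\cap[b,a-1]=\0$ when $a>b$. Therefore
\begin{equation}\label{eq:N}
\CCC_W\cap\CCC_Q=\{A:\ A\subseteq N\}=\CCC_N.
\end{equation}
(In \cite{CMS}, $N$ is obtained from $Q$ by repeatedly merging blocks that interleave or are related against the order $w$. Each merger is forced in every natural member of $\CCC_Q$, and the final blocks form such a member. So that procedure also yields the finest member of $\CCC_W\cap\CCC_Q$.)

\subsection{Generalized permutahedra}

The \defterm{braid cone} $\sigma_A\subseteq\Rr^I$ of a composition $A$ consists of the vectors that are constant on each block and decrease strictly from one block to the next.\footnote{This is the orientation of \cite{AA}, opposite to that of \cite{CMS}. All that matters is that the orientation is matched to the coproduct, so that \eqref{eq:GP} holds.} The \defterm{normal cone} of a nonempty face $\qq$ of a polyhedron $\pp\subseteq\Rr^I$ is the relatively open cone of linear functionals whose set of maximizers on $\pp$ is exactly $\qq$. The polyhedron $\pp$ is an \defterm{extended generalized permutahedron} if every normal cone is a union of braid cones, and a \defterm{generalized permutahedron} if it is also bounded. We write $\pp_A=\qq$ when $\sigma_A$ lies in the normal cone of $\qq$.

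The closure of that normal cone has the form $\{x:\ x_a\ge x_b\text{ whenever }a\preceq_Qb\}$ for a unique preposet $Q$, the \defterm{normal preposet} of $\qq$; see \cite[\S3]{PRW}. Put
\[\CCC_Q^\circ=\{A:\ \pp_A=\qq\},\qquad\partial\CCC_Q=\CCC_Q\sm\CCC_Q^\circ.\]
The relative interior of a polyhedral cone is obtained by making strict every defining inequality that is not an equality on the whole cone. Here these are the inequalities with $a\prec_Qb$, as the indicator vector of $\{c:c\preceq_Qa\}$ shows. Hence
\begin{equation}\label{eq:interior}
\CCC_Q^\circ=\{A\in\CCC_Q:\ a\text{ and }b\text{ lie in different blocks of }A\text{ whenever }a\prec_Qb\}.
\end{equation}

\section{Hopf monoids}\label{sec:hopf}

In a connected Hopf monoid with iterated products $\mu_A$ and coproducts $\Delta_A$, the antipode is given by the \defterm{Takeuchi formula} \cite[Prop.~8.13]{AM}
\begin{equation}\label{eq:Takeuchi}
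\anti=\sum_A(-1)^{\ell(A)}\mu_A\Delta_A,
\end{equation}
where $A$ runs over the compositions of $I$.

The Hopf monoid $\bL^*$ has the linear orders as a basis. The product of two orders is the sum of their shuffles. The coproduct $\Delta_{S,T}$ cuts an order into its restrictions to $S$ and $T$ if $S$ is an initial segment, and is zero otherwise. Thus $\Delta_A(w)=0$ unless $A$ is natural. In that case $\mu_A\Delta_A(w)$ is the sum of the orders $u$ that list each block of $A$ increasingly, that is,
\begin{equation}\label{eq:L}
\mu_A\Delta_A(w)=\sum_{u:\ D\subseteq A}u.
\end{equation}

The Hopf monoid $\GP_+$ has the extended generalized permutahedra as a basis. Its product is Cartesian product. Its coproduct $\Delta_{S,T}$ splits the face maximizing $\sum_{i\in S}x_i$ into its factors in $\Rr^S$ and $\Rr^T$, and is zero if there is no such face. Iterating gives \cite[\S5 and proof of Thm.~7.1]{AA}
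\begin{equation}\label{eq:GP}
\mu_A\Delta_A(\pp)=\begin{cases}\pp_A&\text{if $\pp_A$ exists,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The Hadamard product $\bL^*\times\GP_+$ has basis elements $u\otimes\pp$ and componentwise operations. The bounded polyhedra span its Hopf submonoid $\OGP$. We work in the whole Hadamard product, which also contains the monoid $\OGP_+$ of \cite{CMS}.

\section{Scrope complexes}\label{sec:scrope}

\begin{definition}
Let $\JJ$ be a family of intervals, possibly empty ones, in a finite linearly ordered set $V$. The \defterm{Scrope complex} $\Scr(V,\JJ)$ is the simplicial complex generated by the sets $V\sm J$ for $J\in\JJ$. Its nonfaces are the \defterm{hitting sets}, the subsets of $V$ that meet every member of $\JJ$. Put
\[h(V,\JJ)=\sum_{T\text{ hitting}}(-1)^{|T|}.\]
\end{definition}

Recall that $\tilde\chi(\Gamma)=-\sum_{T\in\Gamma}(-1)^{|T|}$. A nonempty set has equally many even and odd subsets, so
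\begin{equation}\label{eq:chi}
h(V,\JJ)=\tilde\chi(\Scr(V,\JJ))\qquad\text{if }V\ne\0.
\end{equation}

\begin{proposition}\label{prop:count}
Let $k\ge1$ and let $\JJ$ be a family of nonempty intervals in $[k-1]$. For $j\in[k]$, let $m(j)$ be the largest left endpoint of a member of $\JJ$ contained in $[j-1]$, or $0$ if there is none. Define $g:\{-1,0,\dots,k\}\to\{0,1\}$ by
\[g(-1)=0,\qquad g(0)=1,\qquad g(j)=g(m(j)-1)\quad(j\in[k]).\]
Then $h([k-1],\JJ)=g(k-1)-g(k)$.
\end{proposition}

\begin{proof}
Set $\max\0=0$. Call $T\subseteq[k]$ \emph{admissible} if it meets every member of $\JJ$ lying entirely to the left of $\max T$. Let $G(j)$ be the sum of $(-1)^{|T|}$ over the admissible sets with $\max T\le j$. Then $G(-1)=0$ and $G(0)=1$.

Let $j\in[k]$, and let $T$ be a set with $t=\max T<j$. A member of $\JJ$ contained in $[j-1]$ lies to the left of $t$, contains $t$, or lies to the right of $t$. The set $T$ meets all those of the second kind and none of the third kind. Hence
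\[T\cup\{j\}\text{ is admissible}\iff T\text{ is admissible and }t\ge m(j).\]
So in $G(j)$ the sets with maximum $j$ cancel those with $m(j)\le\max T<j$, leaving $G(j)=G(m(j)-1)$. Thus $G=g$.

Finally, $T\subseteq[k-1]$ is a hitting set exactly when $T\cup\{k\}$ is admissible. Therefore $G(k)-G(k-1)=-h([k-1],\JJ)$.
\end{proof}

\begin{corollary}\label{cor:count}
For all $V$ and $\JJ$ we have $h(V,\JJ)\in\{0,1,-1\}$.
\end{corollary}

\begin{proof}
If $\0\in\JJ$ there are no hitting sets. Otherwise identify $V$ with $[k-1]$ and apply Proposition~\ref{prop:count}.
\end{proof}

\begin{example}
The complex $\langle3456,1456,126,123\rangle$ of \cite[\S4]{CMS} has $k=7$ and intervals $[1,2]$, $[2,3]$, $[3,5]$, $[4,6]$. Here $g(6)=g(2)=g(-1)=0$ and $g(7)=g(3)=g(0)=1$, so its reduced Euler characteristic is $-1$.
\end{example}

\section{The antipode in \texorpdfstring{$\OGP$}{OGP}}\label{sec:antipode}

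The following is \cite[Thm.~5.1]{CMS}, with the corrections explained in Remark~\ref{rem:corrections} and without the hypotheses that $\pp$ be bounded and of dimension $n-1$.

\begin{theorem}\label{thm:main}
For every extended generalized permutahedron $\pp\subseteq\Rr^I$,
\[\anti(w\otimes\pp)=-\sum_{u\in\bl[I]}(-1)^{\des(u^{-1}w)}\,u\otimes
\Biggl(\sum_{\substack{\qq:\ D\in\CCC_Q^\circ,\\ \CCC_W\cap\CCC_Q=\CCC_D}}\qq
\;+\sum_{\substack{\qq:\ D\in\partial\CCC_Q,\\ \CCC_W\cap\CCC_Q^\circ\ne\0}}\tilde\chi(\Gamma(Q,w,u))\,\qq\Biggr).\]
Here $\qq$ runs over the faces of $\pp$, $Q$ is the normal preposet of $\qq$, $D$ is the descent composition of $u$, and $\Gamma(Q,w,u)$ is the Scrope complex defined below. No basis element occurs twice, and every coefficient is $0$ or $\pm1$.
\end{theorem}

The complex is defined whenever $D\in\CCC_Q$, which by \eqref{eq:N} means $D\subseteq N$. Put
\[V=N\sm D,\qquad J_{ab}=\{i\in V:\ a\le i<b\},\qquad\JJ=\{J_{ab}:\ a\prec_Qb,\ a\equiv_Db\},\]
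and let $\Gamma(Q,w,u)=\Scr(V,\JJ)$. Thus a generator of $\Gamma$ is obtained by merging the blocks of $N$ from that of $a$ through that of $b$, and listing the remaining separators outside $D$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Takeuchi}, \eqref{eq:L} and \eqref{eq:GP}, only tensors $u\otimes\qq$ with $\qq$ a face of $\pp$ occur in $\anti(w\otimes\pp)$, and the coefficient of $u\otimes\qq$ is
\begin{equation}\label{eq:c}
c=-\sum_{A\in\CCC_W\cap\CCC_Q^\circ,\ D\subseteq A}(-1)^{|A|}.
\end{equation}
By \eqref{eq:N}, every $A$ in this sum satisfies $D\subseteq A\subseteq N$. If $D\notin\CCC_Q$ there is no such $A$, and $c=0$ as claimed.

Suppose that $D\in\CCC_Q$, and write $A=D\cup T$ with $T\subseteq V$. By \eqref{eq:interior}, $A$ belongs to $\CCC_Q^\circ$ exactly when it separates every pair $a\prec_Qb$. A pair with $a\not\equiv_Db$ is already separated by $D$. A pair with $a\equiv_Db$ is separated exactly when $T$ meets $J_{ab}$. (If $a>b$, neither can happen, by the definition of $N$.) Therefore
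\begin{equation}\label{eq:ch}
c=-(-1)^{\des(u^{-1}w)}\,h(V,\JJ),
\end{equation}
and $c\in\{0,1,-1\}$ by Corollary~\ref{cor:count}.

It remains to compare \eqref{eq:ch} with the two inner sums, whose ranges are disjoint. If $D\in\CCC_Q^\circ$, then $\JJ$ has no members, so $h(V,\JJ)$ is $1$ when $D=N$ and $0$ otherwise. By \eqref{eq:N}, this gives the first sum. Now let $D\in\partial\CCC_Q$. If $\CCC_W\cap\CCC_Q^\circ=\0$, then $c=0$ by \eqref{eq:c}. Otherwise some subset of $N$ separates all pairs $a\prec_Qb$ while $D$ does not, so $V\ne\0$. Then $h(V,\JJ)=\tilde\chi(\Gamma(Q,w,u))$ by \eqref{eq:chi}, which gives the second sum.
\end{proof}

Equation \eqref{eq:ch} and Proposition~\ref{prop:count} evaluate every coefficient, and in particular decide which terms vanish. The locality of the formula is visible in \eqref{eq:c}: every face that occurs is $\pp_A$ for a natural $A$, so it contains $\pp_W$ whenever the latter exists.

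\begin{example}\label{ex:CMS}
As in \cite[Ex.~5.2]{CMS}, let $u=w$ and let $Q$ have blocks $1,24,3,57,6,8$, with $1\prec24\prec8$, $1\prec6$ and $3\prec57$. Then $D=\0$ and $V=N=\{1,4,7\}$. The minimal members of $\JJ$ are $J_{12}=\{1\}$ and $J_{35}=\{4\}$, so $\Gamma=\langle47,17\rangle$ is the complex found there. The hitting sets are $\{1,4\}$ and $\{1,4,7\}$, and the coefficient is $0$.
\end{example}

\begin{remark}\label{rem:corrections}
Three details of the statement printed in \cite{CMS} need correction. For the first two, let $\pp\subset\Rr^3$ be the regular permutahedron and let $\qq$ be its vertex $\pp_W$. Only $A=W$ contributes to \eqref{eq:c}, so $u\otimes\qq$ has coefficient $-1$ for every $u$.
\begin{enumerate}
\item The first sum is printed with the condition $\CCC_W\cap\CCC_Q^\circ=\CCC_D$. Since $\CCC_D$ contains the one-block composition, this forces $\qq=\pp$, and the term $321\otimes\qq$ would be lost.
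\item The printed complex retains the separators of $D$. These are cone points and must be removed. Otherwise, for $u=213$ the complex is a point, and the term $213\otimes\qq$ would be lost.
\item The generators are printed as coming from pairs $a\prec_Nb$ rather than $a\prec_Qb$. In Example~\ref{ex:CMS} this would give the boundary of a triangle and a nonzero coefficient. The computation in \cite[Ex.~5.2]{CMS} agrees with the reading $a\prec_Qb$.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem:BB}
The matrix of $\mu_A\Delta_A$ on $\bL^*$ is the transpose of its matrix on the dual monoid $\bL$. By \eqref{eq:Takeuchi}, the coefficient of $u\otimes\qq$ in $\anti(w\otimes\pp)$ for $\bL^*\times\GP$ therefore equals the coefficient of $w\otimes\qq$ in $\anti(u\otimes\pp)$ for $\bL\times\GP$. This is how \cite[Thm.~2.1]{BB} implies that the coefficients are $0$ or $\pm1$.
\end{remark}

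\section{Hopf monoids of pure ordered complexes}\label{sec:class}

The count of Section~\ref{sec:scrope} also applies when there is no polyhedron. All complexes in this section contain the empty face, and $\Sigma|S$ denotes the subcomplex induced on $S$. If $S$ is an initial segment of the ordered ground set, the \defterm{contraction} $\Sigma/S$ is the link in $\Sigma$ of the lexicographically first facet of $\Sigma|S$, regarded as a complex on $I\sm S$.

A \defterm{Hopf class} $\QQ$ is a class of pure ordered complexes closed under joins with shuffled orders, and under restriction to and contraction of initial segments. It spans a Hopf monoid $\bH_\QQ$ \cite[Thm.~6.2]{CMS}. The operations act on orders as in $\bL^*$, and on complexes by the join $*$ and by $\Sigma\mapsto\Sigma|S\otimes\Sigma/S$. For the universal Hopf class, the next statement is \cite[Conj.~6.1]{CMSfull}.

\begin{theorem}\label{thm:class}
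For every Hopf class $\QQ$ and every basis element $w\otimes\Sigma$ of $\bH_\QQ$, all coefficients of $\anti(w\otimes\Sigma)$ are $0$ or $\pm1$.
\end{theorem}

Since contraction depends on the order, $\bH_\QQ$ is not given as a Hadamard product, and Remark~\ref{rem:BB} does not apply. The reduction to intervals below is nevertheless parallel to that of \cite[\S2.2]{BB}.

\begin{proof}
For an interval $B=[a,b]$, put $\Sigma_B=(\Sigma|[b])/[a-1]$. By coassociativity, $(\Sigma_B)_C=\Sigma_C$ for intervals $C\subseteq B$, and for natural $A$ the complexes in $\Delta_A(w\otimes\Sigma)$ are the $\Sigma_B$ with $B$ a block of $A$. Let $\Sigma^A$ be their join. By \eqref{eq:Takeuchi} and \eqref{eq:L}, the coefficient of a basis element $u\otimes\Omega$ is
\[c=-\sum_{A\in\CCC_W,\ D\subseteq A,\ \Sigma^A=\Omega}(-1)^{|A|}.\]

Let $N$ now be the set of $i\in[n-1]$ such that $\Omega=(\Omega|[i])*(\Omega|[i+1,n])$. Call a nonempty interval $B$ \emph{aligned} if it is a union of blocks of $N$, and \emph{bad} if it is aligned and $\Sigma_B\ne\Omega|B$. The factors of a join are its restrictions, so $\Sigma^A=\Omega$ exactly when $A\subseteq N$ and no block of $A$ is bad.

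Suppose that $C\subseteq B$ are aligned and $B$ is not bad. Let $B'$ and $B''$ be the parts of $B$ before and after $C$. Then
\[\Sigma_B=\Omega|B=(\Omega|B')*(\Omega|C)*(\Omega|B'').\]
Deleting $B''$ and contracting $B'$ gives $\Sigma_C=\Omega|C$, so $C$ is not bad. Consequently, for $A\subseteq N$, we have $\Sigma^A=\Omega$ exactly when no block of $A$ contains a bad interval.

If $D\not\subseteq N$, then $c=0$. Otherwise put $V=N\sm D$, and let $\JJ$ consist of the sets $V\cap[a,b-1]$ for the bad intervals $[a,b]$ contained in a block of $D$. The compositions contributing to $c$ are the sets $D\cup T$ with $T\subseteq V$ a hitting set of $\JJ$. Thus $c=-(-1)^{|D|}h(V,\JJ)$, and Corollary~\ref{cor:count} completes the proof.
\end{proof}

\end{document}
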